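\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{pbm}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\af}{\alpha}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\flip}{\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)}
\newcommand{\tRp}{tracial Rokhlin property}
\newcommand{\sRp}{strict Rokhlin property}
\newcommand{\tar}{tracially approximately representable}
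\newcommand{\sar}{strictly approximately representable}

\title[Order two actions with the tracial Rokhlin property]{Order two
actions with the tracial Rokhlin property: direct proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{section}{-1}

\begin{abstract}
We give direct proofs of three results of Phillips on actions of
$\Z/2\Z$. They are the characterization of the product type actions
with the \tRp, the \tRp\ for Blackadar's symmetry of the CAR algebra,
and the existence of actions with this property on simple AF~algebras
whose crossed products have torsion in $K_0$. We use no classification
theorem, no Rokhlin theorem for von Neumann algebras, and no permanence
theorem for tracial rank. In particular, we show by a computation with
matrices that the direct limits over even spheres which occur in the
third result are~AF.
\end{abstract}

\maketitle

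\section{Introduction}

Write $\Z_n$ for $\Z/n\Z$. In~\cite{Ph}, Phillips showed that the \tRp\
is much weaker than the \sRp, even for actions of $\Z_2$ on AF~algebras.
His main results are as follows.
\begin{itemize}
\item
A product type action on a UHF~algebra has the \tRp\ exactly when all
tails of a certain infinite product vanish. So every UHF~algebra has an
action with this property. See Proposition~\ref{P:Prod} and
Example~\ref{E:All}.
\item
Blackadar's action on the $2^\infty$ UHF~algebra has the \tRp, although
its crossed product has nonzero $K_1$. The dual action is \tar\ and is
nontrivial on $K_1$. See Proposition~\ref{P:Bl}.
\item
For each $m\geq1$, some simple unital AF~algebra has an action with the
\tRp\ for which $K_0$ of the crossed product has torsion subgroup
$\Z_{2^m}$. This action is \tar\ and is nontrivial on $K_0$.
See Proposition~\ref{P:Tor}.
\end{itemize}
We prove these results for the same examples, with all the conclusions
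of Propositions 2.5, 3.4, 3.5, and~4.2 of~\cite{Ph}.

The proofs in~\cite{Ph} depend on substantial theory. Rokhlin
projections are obtained from a criterion in terms of trace
norms~\cite{ELPW}. The algebra in the third result is recognized as AF
by Lin's classification theorem~\cite{Ln2}; the earlier classification
in~\cite{EG} could also be used. Its remaining properties come from the
theorems of~\cite{PhR} on tracial rank and tracially approximately inner
automorphisms, and from Izumi's K-theoretic obstructions~\cite{Iz}.
One can also deduce the \tRp\ of Blackadar's action from uniqueness of
the trace on its crossed product, by Theorem~5.5 of~\cite{ELPW}, but
this brings in the Rokhlin theorem for outer actions on the hyperfinite
factor.

We replace all this with three elementary arguments. First, on a
UHF~algebra it is enough to find almost central selfadjoint contractions
$x$ with $\af(x)=-x$ and $\tau(x^2)$ close to~$1$. In Blackadar's
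example such an $x$ is given by a formula: it exchanges each eigenvalue
path with the same path run backwards. Second, in the third example a
single partition $1=q_n+e_n+\af(e_n)$ accounts for simplicity, traces,
tracial rank, torsion, and both tracial properties of the action. Third,
the AF property comes from an explicit $2\times2$ matrix over
$S^{2m}\times S^{2m}$, in which we replace the first variable by almost
commuting matrices.

Besides basic facts on AF~algebras and the K-theory of spheres and
projective spaces, we use two outside results. One is Blackadar's
identification of the algebras in his example~\cite{Bl}, which is also
the starting point in~\cite{Ph}. The other is duality
(Theorem~\ref{T:Dual}), used only to pass between statements about an
action and its dual.

Several of the ideas have antecedents. Lemma~\ref{L:Crit} is a UHF
version of Theorem~1.9 of~\cite{Ph}, with a different proof. Traces on
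crossed products by product type actions were studied in~\cite{HR}, and
Wang~\cite{Wa} extended the first result to finite groups. The direct
limits of Section~\ref{S:Tor} are variants of Goodearl's~\cite{Gd}.
Combining approximate homomorphisms with added point evaluations is a
method of Dadarlat~\cite{Da}; see also~\cite{DL} and~\cite{EG}. Almost
commuting matrices with nonzero index go back to~\cite{Ch}
and~\cite{Lo}. Lemma~\ref{L:Flip} uses Halmos's unitary dilation, and
its exchange of variables is in the spirit of Atiyah's proof of Bott
periodicity~\cite{At2}.

Section~\ref{S:Pre} contains the definitions and the criterion. The next
three sections treat the three results in order, and the last one
contains a question.

A \emph{symmetry} is a selfadjoint unitary, and a \emph{trace} is a
tracial state. For a projection $p$ and a positive element $z$ of $A$,
we write $p\precsim z$ if $p$ is Murray-von Neumann equivalent to a
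projection in $\overline{zAz}$. We identify an action of $\Z_2$ with its
generator $\af$. The crossed product is always called $B$. It consists
of the elements $a+bU$ with $a,b\in A$, where $U$ is the canonical
symmetry, and $\ha(a+bU)=a-bU$. UHF~algebras are infinite dimensional.

\section{A criterion for the tracial Rokhlin property}\label{S:Pre}

We state the definitions in the form which they take for finite algebras
(Sections 1 and~3 of~\cite{PhR}).

\begin{dfn}
Let $A$ be a finite infinite dimensional simple separable unital
C*-algebra, and let $\af$ be an action of $\Z_2$ on $A$. Each of the
following conditions is required for all finite $F\subset A$, all
$\ep>0$, and all nonzero $z\in A_+$.
\begin{enumerate}
\item
$\af$ has the \emph{\tRp} if there are orthogonal projections $e_0,e_1$
with $\|\af(e_0)-e_1\|<\ep$, with $\|[e_j,a]\|<\ep$ for $a\in F$, and
with $1-e_0-e_1\precsim z$.
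\item
$\af$ is \emph{\tar} if there are a projection $e$ with $1-e\precsim z$
and unitaries $w_g\in eAe$ such that, for $a\in F$ and $g,h\in\Z_2$, the
elements
\[
[e,a],\qquad \af_g(eae)-w_geaew_g^*,\qquad w_gw_h-w_{gh},\qquad
\af_g(w_h)-w_h
\]
have norm less than $\ep$.
\end{enumerate}
The \emph{strict} versions require $e_0+e_1=1$ and $e=1$ respectively.
\end{dfn}

\begin{thm}[Lemma~3.8 of~\cite{Iz}; Corollary~1.6 and Section~3
of~\cite{PhR}]\label{T:Dual}
One of $\af$ and $\ha$ has the \sRp\ if and only if the other is \sar.
Moreover, $\af$ has the \tRp\ if and only if $B$ is simple and $\ha$ is
\tar.
\end{thm}

\begin{lem}\label{L:Crit}
Let $A$ be a UHF~algebra with trace $\tau$, and let $\af\in\Aut(A)$
satisfy $\af^2=\id$. Suppose that for every finite $F\subset A$ and
every $\ep>0$ there is a selfadjoint contraction $x$ with
\[
\af(x)=-x,\qquad \tau(x^2)>1-\ep,\qquad
\|[x,a]\|<\ep \quad\text{for } a\in F.
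\]
Then $\af$ has the \tRp.
\end{lem}

\begin{proof}
Choose a central sequence $(x_n)$ of such elements with
$\tau(x_n^2)\to1$. Their positive parts $a_n$ form a central sequence
with $a_n\af(a_n)=0$ and $\tau(a_n)=\frac12\tau(|x_n|)\to\frac12$.

Fix $\eta\in(0,1)$ and a unital full matrix subalgebra $M\subset A$.
Averaging over the unitary group of $M$ shows that the distance from
$a_n$ to the UHF~algebra $M'\cap A$ tends to zero. So there are positive
contractions $b_n\in M'\cap A$ with finite spectrum such that
$\|a_n-b_n\|\to0$. The projections $p_n=\chi_{[\eta,1]}(b_n)$ commute
with $M$ and satisfy
\[
\tau(p_n)\geq\tau(b_n)-\eta,\qquad
\|p_n\af(p_n)\|\leq\eta^{-2}\|b_n\af(b_n)\|\to0.
\]
Thus $e_n=\chi_{[1/2,\infty)}(p_n-\af(p_n))$ is defined in $A$ for large
$n$, and $\|e_n-p_n\|\to0$. It is orthogonal to
$\af(e_n)=\chi_{(-\infty,-1/2]}(p_n-\af(p_n))$, and
$\tau(1-e_n-\af(e_n))<3\eta$ for large $n$.

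Given $F$, $\ep$, and $z$, choose $M$ to contain $F\cup\af(F)$ to within
$\ep/3$, and choose $3\eta$ less than the trace of some nonzero
projection in $\overline{zAz}$. Projections in $A$ are compared by
$\tau$, so $e_n$ and $\af(e_n)$ are as required for large $n$.
\end{proof}

\section{Product type actions}

\begin{ntn}\label{N:Prod}
Let $A=\bigotimes_{n=1}^\infty M_{k(n)}$ be a UHF~algebra with trace
$\tau$, and let $\af=\bigotimes_{n=1}^\infty\Ad(v_n)$ for symmetries
$v_n\in M_{k(n)}$. Changing signs, we assume $\lambda_n=\tau(v_n)\geq0$.
Let $A_n$ be the product of the first $n$ factors, and let
$u_n=v_1\otimes\cdots\otimes v_n$. For $m\leq n$ set
\[
\Lambda(m,n)=\tau(u_mu_n)=\lambda_{m+1}\cdots\lambda_n,\qquad
\Lambda(m,\infty)=\lim_{n\to\infty}\Lambda(m,n).
\]
Let $\mathcal R$ be the weak closure of $A$ in the representation
associated with $\tau$.
\end{ntn}

\begin{prp}\label{P:Prod}
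In Notation~\ref{N:Prod}, the following are equivalent.
\begin{enumerate}
\item $\af$ has the \tRp.
\item $B$ is simple and $\ha$ is \tar.
\item $\Lambda(m,\infty)=0$ for every $m$.
\item $B$ has only one trace.
\item $\ha$ fixes every trace on $B$.
\item The extension of $\af$ to $\mathcal R$ is outer.
\end{enumerate}
When they fail, $B$ has exactly two extreme traces, and $\ha$ exchanges
them.
\end{prp}

\begin{proof}
Theorem~\ref{T:Dual} gives the equivalence of (1) and~(2), and (4)
clearly implies~(5). If (1) holds, there is a central sequence of
projections $e_n$ with $\|\af(e_n)-e_n\|_2\to1$. Since
$\|ue_nu^*-e_n\|_2\to0$ for each unitary $u\in\mathcal R$, we get~(6).

Let $\sigma$ be a trace on $B$. The symmetry $u_nU$ commutes with $A_n$.
So $a\mapsto\sigma(au_nU)$ is a tracial functional on $A_n$, and equals
$c_n\tau$ for some $c_n\in[-1,1]$. Hence
\begin{equation}\label{Eq:Tr}
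\sigma(aU)=c_n\tau(au_n)\qquad\text{for } a\in A_n.
\end{equation}

Assume~(3). For $a\in A_m$ we have
$\tau(au_n)=\tau(au_m)\Lambda(m,n)\to0$. So $\sigma(aU)=0$, which
gives~(4). Next, $u_mu_n$ is a symmetry in the matrix algebra
$A_m'\cap A_n$. Pair each vector in an orthonormal basis of its $-1$
eigenspace with one in an orthonormal basis of its $+1$ eigenspace.
Exchanging the paired vectors defines a selfadjoint partial isometry
$x\in A_m'\cap A_n$ with $\af(x)=-x$ and $\tau(x^2)=1-\Lambda(m,n)$.
Lemma~\ref{L:Crit} gives~(1).

Assume that (3) fails. Then $\Lambda(m,\infty)\to1$ as $m\to\infty$.
Since $\|u_m-u_n\|_2^2=2-2\Lambda(m,n)$, the $u_n$ converge strongly to
a symmetry $u\in\mathcal R$. It implements $\af$, so (6) fails. The two
homomorphisms $B\to\mathcal R$ with $U\mapsto\pm u$ give distinct traces
$\sigma_\pm(a+bU)=\tau(a)\pm\tau(bu)$. They are exchanged by $\ha$, so
(5) fails. Finally, passing to a convergent subsequence of $(c_n)$
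in~\eqref{Eq:Tr} shows that every trace is a convex combination of
$\sigma_+$ and $\sigma_-$.
\end{proof}

\begin{exa}\label{E:All}
Any UHF~algebra can be written with all $k(n)\geq2$, and we can then
choose $v_n$ with $\lambda_n\leq\frac13$. The resulting action has the
\tRp. On the other hand, suppose $A=M_{2^j}\otimes A'$ with $A'$ a tensor
product of matrix algebras of odd size. A projection which almost
commutes with $M_{2^j}$ is close to one in $A'$, so it does not have
trace $\frac12$. Thus no action of $\Z_2$ on $A$ has the \sRp.
\end{exa}

\section{Blackadar's example}

\begin{exa}\label{E:Bl}
We recall the construction in Section~5 of~\cite{Bl}. Let
$A_n=C(S^1,M_{4^n})$, regarded as an algebra of functions on $[0,1]$
with equal values at the endpoints. Let $u_n=\diag(1,-1)\in M_{4^n}$,
with blocks of equal size. Fix a unitary path $c$ in $M_2$ from $1$ to
$\flip$, and for $f\in A_n$ put
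\[
\Phi(f)(t)=c(t)\,\diag\big(f(\tfrac t2),f(\tfrac{t+1}2)\big)\,c(t)^*.
\]
The connecting map $\psi_n\colon A_n\to A_{n+1}$ satisfies, for a
permutation matrix $w$,
\begin{equation}\label{Eq:Bl}
w\psi_n(f)(t)w^*=\Phi(f)(t)\oplus\Phi(f)(1-t),\qquad
wu_{n+1}w^*=\Phi(u_n)\oplus(-\Phi(u_n)).
\end{equation}
The automorphisms $\Ad(u_n)$ define an action $\af$ on
$A=\varinjlim A_n$.

By Theorem 4.1.1 and Propositions 5.1.1 and 5.1.2 of~\cite{Bl}, $A$ is
the $2^\infty$ UHF~algebra. By Propositions 5.2.2 and 5.4.1 there and
Takai duality, $B$ is the tensor product of $A$ and the $2^\infty$
Bunce-Deddens algebra. So $B$ is a simple AT~algebra of real rank zero
with $K_1(B)\cong\Z[\frac12]$.
\end{exa}

\begin{lem}\label{L:Paths}
Let $n<l$. There are a unitary $W\in C([0,1],M_{4^l})$ and affine maps
$\xi_i\colon[0,1]\to[0,1]$ of slope $2^{n-l}$ such that, for every
$f\in A_n$, with image $\widetilde f\in A_l$,
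\begin{align*}
W(t)\widetilde f(t)W(t)^*
 &=\bigoplus_i\diag\big(f(\xi_i(t)),\,f(\xi_i(1-t))\big),\\
W(t)u_lW(t)^*&=\bigoplus_i\diag(u_n,-u_n).
\end{align*}
\end{lem}

\begin{proof}
For $l=n+1$ this is~\eqref{Eq:Bl}, with the maps $\theta_1(t)=t/2$ and
$\theta_2(t)=(t+1)/2$. Suppose the statement holds for the pair
$(n+1,l)$, with maps $\xi_i$. Apply the one step case at the points
$\xi_i(t)$ and $\xi_i(1-t)$. The blocks in which $u_l$ becomes $u_n$ are
the evaluations at
\[
\theta_j(\xi_i(t))\qquad\text{and}\qquad\theta_j(1-\xi_i(1-t)).
\]
Those in which it becomes $-u_n$ are obtained from these by replacing
$t$ with $1-t$. So the displayed maps serve for the pair $(n,l)$.
\end{proof}

\begin{prp}\label{P:Bl}
In Example~\ref{E:Bl}:
\begin{enumerate}
\item $\af$ has the \tRp.
\item $\af$ is \sar. The action $\ha$ has the \sRp\ and is \tar.
\item $\ha$ acts as $-1$ on $K_1(B)\cong\Z[\frac12]$.
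\item $\af$ does not have the \sRp.
\end{enumerate}
\end{prp}

\begin{proof}
By~\eqref{Eq:Bl}, the traces on the $A_n$ given by Lebesgue measure are
compatible, so they define the trace $\tau$ of $A$. Let $F\subset A_n$
be finite and let $\ep>0$. Choose $l>n$ so that every $f\in F$ varies by
less than $\ep$ on intervals of length $2^{n-l}$. Choose a continuous
$h\colon[0,1]\to[0,1]$ with $h(0)=h(1)=0$ and $\int_0^1h^2>1-\ep$.
With $W$ as in Lemma~\ref{L:Paths}, define $x\in A_l$ by
\[
x(t)=h(t)\,W(t)^*\Big(\bigoplus_i\flip\Big)W(t).
\]
Then $x$ is a selfadjoint contraction, $\af(x)=u_lxu_l=-x$, and
$\tau(x^2)=\int_0^1h^2$. Since $|\xi_i(t)-\xi_i(1-t)|\leq2^{n-l}$, we
have $\|[x,f]\|<\ep$ for $f\in F$. Lemma~\ref{L:Crit} gives~(1).

The invariant symmetry $u_n$ implements $\af$ on $A_n$, so $\af$ is
\sar. The rest of (2) follows from Theorem~\ref{T:Dual}.

The homomorphism $\id\oplus\ha\colon B\to M_2(B)$ is unitarily
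equivalent to
\[
a+bU\mapsto\begin{pmatrix}a&bU\\bU&a\end{pmatrix}.
\]
After conjugation by $\diag(1,U)$, this map takes values in $M_2(A)$.
Since $K_1(A)=0$, we get $1+\ha_*=0$ on $K_1(B)$, which is~(3). So $\ha$
is not approximately inner, and Theorem~\ref{T:Dual} gives~(4).
\end{proof}

\section{Torsion in the K-theory of the crossed product}\label{S:Tor}

Fix $m\geq1$, and let $X=S^{2m}\subset\R^{2m+1}$. The following is
Example~4.1 of~\cite{Ph}.

\begin{exa}\label{E:Tor}
Choose a dense sequence $(b_n)$ in $X$ and positive integers
$r(n)\to\infty$. Set $d(n)=2r(n)+1$ and $s(n)=d(1)\cdots d(n)$. Let
$A_n=C(X,M_{s(n)})$, and let $A$ be the direct limit under the maps
\[
A_{n-1}\to M_{d(n)}(A_{n-1})=A_n,\qquad
f\mapsto\diag\big(f,\,f(b_n),f(-b_n),\,\ldots,\,f(b_n),f(-b_n)\big).
\]
The constant functions generate a UHF subalgebra
$D=\bigotimes_nM_{d(n)}$. Put
\[
v_n=1\oplus\flip\oplus\cdots\oplus\flip\in M_{d(n)},\qquad
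u_n=v_1\otimes\cdots\otimes v_n.
\]
The formulas $\af(f)(x)=u_nf(-x)u_n$, for $f\in A_n$, are compatible and
define an action $\af$ of $\Z_2$ on $A$.
\end{exa}

We first prove that $A$ is AF. Let $\gamma_0,\ldots,\gamma_{2m}$ be
anticommuting symmetries in $M_{2^m}$, and set
\[
P(x)=\tfrac12\Big(1+\sum_ix_i\gamma_i\Big),\qquad
P^\perp(x)=1-P(x)=P(-x).
\]
Then $P$ is a projection of rank $2^{m-1}$ over $X$. We have
$K^1(X)=0$, and $\beta=[P]-2^{m-1}[1]$ generates
$\widetilde K^0(X)\cong\Z$; see~\cite{ABS}. The antipodal map sends
$\beta$ to $-\beta$.

\begin{ntn}
A \emph{tuple} over a C*-algebra $C$ consists of a projection
$p\in M_\infty(C)$ and elements $T_0,\ldots,T_{2m}\in pM_\infty(C)p$.
We write $T\approx_\dt T'$ if there is $v$ with $v^*v=p$, $vv^*=p'$, and
$\|vT_iv^*-T_i'\|\leq\dt$ for all $i$. This relation is preserved by
homomorphisms and direct sums, and the errors add when relations are
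chained.

Over $C(X)$, let $x\cdot p$ be the tuple $(x_0p,\ldots,x_{2m}p)$ on $p$,
and let $x=x\cdot1$. A tuple over $\C$ is called \emph{constant}. A
\emph{point tuple} is a finite direct sum of points of $X$, each
regarded as a tuple of scalars. If $T$ is constant and $p$ is a
projection over $C(X)$, then $T\otimes p$ lies in a finite dimensional
C*-subalgebra.
\end{ntn}

\begin{lem}\label{L:Comp}
For every $\dt>0$ there are a tuple $T$ over $C(X)$ and a point tuple
$H$ such that $x\oplus T\approx_{2\dt}H$.
\end{lem}

\begin{proof}
Take a finite partition of unity $(g_j)$ with $g_j$ supported within
$\dt$ of a point $c_j$, and let $H=\bigoplus_jc_j$. The column
$v=(g_j^{1/2})_j$ is an isometry with $\|H_iv-vx_i\|\leq\dt$. Put
$p=1-vv^*$ and $T_i=pH_ip$. Then
\[
H_i-vx_iv^*-T_i=(H_iv-vx_i)v^*+v(H_iv-vx_i)^*p,
\]
which has norm at most $2\dt$.
\end{proof}

\begin{lem}\label{L:Flip}
For every $\dt>0$ we have, over $C(X\times X)$ with variables $(x,y)$,
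\[
x\cdot P(x)\,\oplus\,y\cdot P^\perp(y)\ \approx_\dt\
x\cdot P^\perp(y)\,\oplus\,y\cdot P(x).
\]
\end{lem}

\begin{proof}
Put $p=P(x)$ and $q=P^\perp(y)$. The anticommutation relations give
$pqp=\frac14|x-y|^2p$ and $qpq=\frac14|x-y|^2q$. So
$g=2qp/\max(|x-y|,\dt)$ satisfies $g^*g=(1-\mu^2)p$ and
$gg^*=(1-\mu^2)q$, for a continuous function $\mu$ with values in
$[0,1]$ which vanishes when $|x-y|\geq\dt$. Therefore
\[
v=\begin{pmatrix}g&\mu q\\-\mu p&g^*\end{pmatrix}
\]
satisfies $v^*v=p\oplus q$ and $vv^*=q\oplus p$. Its commutator with
$\diag(x_i,y_i)$ has norm at most $\sup\mu|x_i-y_i|\leq\dt$.
\end{proof}

\begin{lem}\label{L:Spin}
There is a unital homomorphism
$Q\colon C(X)\to\prod_{k\geq2}M_{k^m}\big/\bigoplus_{k\geq2}M_{k^m}$
such that $Q(P)$ lifts to projections of rank $2^{m-1}k^m+1$ for all
large $k$.
\end{lem}

\begin{proof}
The claim is that $Q_*(\beta)$ has rank $1$ in all large coordinates.
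For $m=1$, take the $\gamma_i$ to be the Pauli matrices, and let
$J_i\in M_k$ be the spin matrices of spin $j=(k-1)/2$. The $J_i/j$ are
selfadjoint contractions, their commutators have norm at most $1/j$, and
their squares add up to $1+1/j$. So they define a homomorphism $Q_1$ on
$C(S^2)$. By the Clebsch-Gordan formula, $\sum_i\gamma_i\otimes J_i$ has
the eigenvalues $j$ and $-j-1$, with multiplicities $k+1$ and $k-1$.
So $Q_1(P)$ has rank $k+1$.

For general $m$, the tensor power of $Q_1$ is a homomorphism on
$C((S^2)^m)$ under which the product of the $m$ Bott classes has
rank~$1$. By Bott periodicity, this product is the pullback of
$\pm\beta$ along the quotient map
$(S^2)^m\to S^2\wedge\cdots\wedge S^2=X$. Let $Q$ be the restriction to
$C(X)$, composed with the antipodal map if the sign is negative.
\end{proof}

\begin{lem}\label{L:AF}
The algebra $A$ of Example~\ref{E:Tor} is AF.
\end{lem}

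\begin{proof}
Let $\dt>0$, and take $T$ and $H$ from Lemma~\ref{L:Comp}. Apply $Q$ to
that lemma and to the variable $x$ in Lemma~\ref{L:Flip}. Lift the
resulting relations to one large coordinate $k$, at the cost of an extra
$\dt$. This is possible because projections, and equivalences between
them, lift in all large coordinates. Put $N=k^m$ and $L=2^{m-1}N$. We
obtain constant tuples $R$, $V$, and $T'$, coming from $Q(x\cdot P)$,
$Q(x)$, and $Q(T)$, such that
\begin{align}
V\oplus T'&\approx_{3\dt}H^{\oplus N},\label{Eq:1}\\
R\oplus y\cdot(1_N\otimes P^\perp)
 &\approx_{2\dt}(V\otimes P^\perp)\oplus y^{\oplus(L+1)}.\label{Eq:2}
\end{align}
Here $y$ is now the coordinate tuple of $C(X)$, and the multiplicity
$L+1$ is the rank in Lemma~\ref{L:Spin}. If instead we evaluate $x$ at a
point in Lemma~\ref{L:Flip} and take $N$ copies, we get point tuples
$R'$ and $V'$ with
\begin{equation}\label{Eq:3}
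R'\oplus y\cdot(1_N\otimes P^\perp)
 \approx_{\dt}(V'\otimes P^\perp)\oplus y^{\oplus L}.
\end{equation}
Add $R'$ to~\eqref{Eq:2} and $R$ to~\eqref{Eq:3}. The left sides then
agree, so
\[
R'\oplus(V\otimes P^\perp)\oplus y^{\oplus(L+1)}\approx_{3\dt}
R\oplus(V'\otimes P^\perp)\oplus y^{\oplus L}.
\]
Now add $(V\otimes P)\oplus(T'\otimes1_{2^m})\oplus T^{\oplus L}$ to
both sides. By~\eqref{Eq:1} and Lemma~\ref{L:Comp}, we get a point tuple
$H'$ with
\[
y\oplus H'\approx_{8\dt}
R\oplus(V'\otimes P^\perp)\oplus(V\otimes P)\oplus
(T'\otimes1_{2^m})\oplus H^{\oplus L}.
\]
The right side lies in a finite dimensional C*-subalgebra. So
$y\oplus H'$ is within $8\dt$ of one.

Fix $n$. Up to a permutation, the map $A_n\to A_l$ is the tensor product
of $\id_{M_{s(n)}}$ with a map on $C(X)$ which is the direct sum of the
identity and point evaluations, including those at
$b_{n+1},\ldots,b_l$. For large $l$, distinct members of this list
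approximate the points of $H'$ to within $\dt$. So the coordinate
functions in $A_n$ are within $9\dt$ of a finite dimensional unital
subalgebra of $A_l$ which commutes with $M_{s(n)}$. These functions and
$M_{s(n)}$ generate $A_n$, and $\dt$ is arbitrary. Thus every finite
subset of $A$ can be approximated in finite dimensional subalgebras, and
$A$ is AF by Theorem~2.2 of~\cite{Br}.
\end{proof}

\begin{prp}\label{P:Tor}
In Example~\ref{E:Tor}:
\begin{enumerate}
\item $A$ is a simple unital AF~algebra with only one trace.
\item $B$ is a simple unital AH~algebra with no dimension growth. It has
tracial rank zero and only one trace.
\item $\af$ has the \tRp, and does not have the \sRp.
\item $\af$ is \tar, and is not \sar.
\item $K_0(A)\cong G\oplus\Z$, where $G=\bigcup_ns(n)^{-1}\Z\subset\Q$,
with the strict order from $G$, and $\af_*(g,k)=(g,-k)$.
\item $K_1(B)=0$, and $K_0(B)$ has torsion subgroup $\Z_{2^m}$.
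\end{enumerate}
\end{prp}

\begin{proof}
Let $B_n=A_n+A_nU$. In the tensor factor $M_{d(n)}$ of $D$, put
\[
q_n=\diag(1,0,0,\ldots,0,0),\qquad e_n=\diag(0,1,0,\ldots,1,0).
\]
These projections commute with $A_{n-1}$, and
\[
1=q_n+e_n+\af(e_n),\qquad \af(q_n)=q_n,\qquad
(1-q_n)A_{n-1}\subset M_{s(n)}.
\]
In particular, $q_n$ commutes with $B_{n-1}$, and $(1-q_n)B_{n-1}$ is
finite dimensional.

\emph{Simplicity and smallness of $q_n$.}
Let $z\in B_+$ be nonzero. Its coefficient of $1$ is nonzero, and we
scale so that this coefficient has norm~$1$. Choose a positive element
$z_0=a+bU$ in some $B_k$ with $\|z-z_0\|<\frac14$, and then $n>k$ with
$\|a(b_n)\|>\frac34$. Then $e_nz_0e_n=e_na$ is a positive constant
matrix of norm greater than $\frac34$. Let $p\in D$ be the spectral
projection for its largest eigenvalue. We have $pzp\geq\frac12p$, so the
partial isometry $z^{1/2}(pzp)^{-1/2}$, with the inverse taken in $pBp$,
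shows that $p\precsim z$. It lies in $A$ if $z$ does. Since $D$ is
simple and unital, $A$ and $B$ are simple. Since $q_l$ has trace
$1/d(l)$ in $D$, we also get $q_l\precsim p\precsim z$ for all large $l$.

\emph{The tracial properties.}
It is enough to consider finite subsets of $A_{n-1}$ or $B_{n-1}$, with
$n$ as large as we like. The projections $e_n$ and $\af(e_n)$ then give
the \tRp. Put $e=1-q_n$. The element $w=eu_n$ is an invariant symmetry
of $eAe$ which implements $\af$ on $eA_{n-1}$. So $\af$ is \tar. The
projection $e$ commutes with $B_{n-1}$, the algebra $eB_{n-1}$ is finite
dimensional, and $1-e\precsim z$. This is the condition for the simple
algebra $B$ to have tracial rank zero~\cite{Ln1}.

\emph{Traces.}
The unital AF~algebra $A$ has a trace. For $a\in A_{n-1}$, any trace has
value within $\|a\|/d(n)$ of its value on $(1-q_n)a\in D$. So the trace
$\tau$ of $A$ is unique, and it extends to a trace on $B$. For any trace
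$\sigma$ on $B$, the compressions of $aU$ by $e_n$ and $\af(e_n)$
vanish, so $|\sigma(aU)|=|\sigma(q_naU)|\leq\|a\|/d(n)$. Letting
$n\to\infty$ gives $\sigma(aU)=0$, so $\sigma$ is unique too. With
Lemma~\ref{L:AF}, this proves~(1).

\emph{K-theory of $A$.}
In the basis $[1],\beta$, the map $K_0(A_{n-1})\to K_0(A_n)$ is
$\diag(d(n),1)$, and $\af_*$ is $\diag(1,-1)$. So $K_0(A)=G\oplus\Z$,
with first coordinate $\tau_*$. A simple unital AF~algebra has the
strict order from its traces, which gives~(5). Since $\af_*\neq\id$, the
action is not \sar. Since $\frac12\notin G$, it does not have the \sRp.
This completes (3) and~(4).

\emph{K-theory of $B$.}
The symmetry $u_nU$ commutes with $M_{s(n)}$ and implements the
antipodal map on the center of $A_n$. So $B_n\cong M_{s(n)}\otimes B_0$,
where $B_0$ is the crossed product of $C(X)$ by the antipodal map. This
is the endomorphism algebra of the rank two bundle $X\times_{\Z_2}\C^2$
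over $\R P^{2m}$, with $\Z_2$ exchanging the coordinates of $\C^2$.
This completes~(2). By Proposition 2.7.7 of~\cite{At}, we also get
$K_0(B_n)\cong\Z\oplus\Z_{2^m}$ and $K_1(B_n)=0$. Hence $K_1(B)=0$.

The inclusion $B_{n-1}\to B_n$ is the orthogonal sum of $z\mapsto q_nz$
and $z\mapsto(1-q_n)z$. The first map is an isomorphism onto the full
corner $q_nB_nq_n$, so it induces an isomorphism on $K_0$. The second
has finite dimensional range, so it kills torsion. Thus every connecting
map is an isomorphism on the torsion subgroup of $K_0$, and (6) follows.
\end{proof}

\section{A question}

Example~4.5 of~\cite{Ph} is a variant of Example~\ref{E:Tor} in which a
reflection replaces the antipodal map. The proof of Lemma~\ref{L:AF}
applies to it unchanged. However, the algebras $B_n$ are then only
subhomogeneous, and Phillips uses classification to show that their
limit is~AH. We have not treated that statement.

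\begin{pbm}
Is there an argument like that of Lemma~\ref{L:AF} which shows directly
that this crossed product is an AT~algebra?
\end{pbm}

\begin{thebibliography}{99}

\bibitem{At} M.~F. Atiyah, \emph{K-Theory}, Benjamin, New York, 1967.

\bibitem{At2} M.~F. Atiyah, \emph{Bott periodicity and the index of
elliptic operators}, Quart. J. Math. Oxford \textbf{19} (1968), 113--140.

\bibitem{ABS} M.~F. Atiyah, R.~Bott, and A.~Shapiro, \emph{Clifford
modules}, Topology \textbf{3} (1964), suppl.~1, 3--38.

\bibitem{Bl} B.~Blackadar, \emph{Symmetries of the CAR algebra}, Ann. of
Math. \textbf{131} (1990), 589--623.

\bibitem{Br} O.~Bratteli, \emph{Inductive limits of finite dimensional
C*-algebras}, Trans. Amer. Math. Soc. \textbf{171} (1972), 195--234.

\bibitem{Ch} M.-D. Choi, \emph{Almost commuting matrices need not be
nearly commuting}, Proc. Amer. Math. Soc. \textbf{102} (1988), 529--533.

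\bibitem{Da} M.~Dadarlat, \emph{Approximately unitarily equivalent
morphisms and inductive limit C*-algebras}, K-Theory \textbf{9} (1995),
117--137.

\bibitem{DL} M.~Dadarlat and T.~A. Loring, \emph{K-homology, asymptotic
representations, and unsuspended E-theory}, J. Funct. Anal. \textbf{126}
(1994), 367--383.

\bibitem{ELPW} S.~Echterhoff, W.~L\"uck, N.~C. Phillips, and S.~Walters,
\emph{The structure of crossed products of irrational rotation algebras
by finite subgroups of $\mathrm{SL}_2(\Z)$}, J. reine angew. Math.
\textbf{639} (2010), 173--221.

\bibitem{EG} G.~A. Elliott and G.~Gong, \emph{On the classification of
C*-algebras of real rank zero, II}, Ann. of Math. \textbf{144} (1996),
497--610.

\bibitem{Gd} K.~R. Goodearl, \emph{Notes on a class of simple
C*-algebras with real rank zero}, Publ. Mat. \textbf{36} (1992),
637--654.

\bibitem{HR} D.~Handelman and W.~Rossmann, \emph{Actions of compact
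groups on AF C*-algebras}, Illinois J. Math. \textbf{29} (1985), 51--95.

\bibitem{Iz} M.~Izumi, \emph{Finite group actions on C*-algebras with
the Rohlin property, I}, Duke Math. J. \textbf{122} (2004), 233--280.

\bibitem{Ln1} H.~Lin, \emph{Tracially AF C*-algebras}, Trans. Amer.
Math. Soc. \textbf{353} (2001), 693--722.

\bibitem{Ln2} H.~Lin, \emph{Classification of simple C*-algebras of
tracial topological rank zero}, Duke Math. J. \textbf{125} (2004),
91--119.

\bibitem{Lo} T.~A. Loring, \emph{K-theory and asymptotically commuting
matrices}, Canad. J. Math. \textbf{40} (1988), 197--216.

\bibitem{Ph} N.~C. Phillips, \emph{Finite cyclic group actions with the
tracial Rokhlin property}, arXiv:math/0609785.

\bibitem{PhR} N.~C. Phillips, \emph{The tracial Rokhlin property for
actions of finite groups on C*-algebras}, Amer. J. Math. \textbf{133}
(2011), 581--636.

\bibitem{Wa} Q.~Wang, \emph{Tracial Rokhlin property and non-commutative
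dimensions}, arXiv:1211.5450.

\end{thebibliography}

\end{document}
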